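\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Cb}{\overline C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[Gel'fand--Fuks cohomology of singular affine varieties]{Gel'fand--Fuks Cohomology of Singular Affine Varieties via Formal Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
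In \cite{HK23} Hennion and Kapranov prove Feigin's conjecture that the cohomology of the Lie algebra of regular vector fields on a smooth affine variety obeys a topological formula of Bott--Segal type. We establish such a formula for every complex affine variety whose points have finitely many formal isomorphism types. This includes arbitrary isolated singularities, finite quotients of smooth varieties, toric varieties and symplectic singularities. The algebraic cohomology equals the continuous cohomology of holomorphic vector fields, and the cochain algebra is a homotopy colimit of the cochain algebras of formal vector fields. Without the finiteness assumption the comparison can fail in degree one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we express the cohomology of the Lie algebra $\g$ of regular vector fields on a singular affine variety $X$ through the topology of $X$ and the Lie algebras $\widehat\g_x$ of formal vector fields at its points. The vector fields may also be required to preserve a closed subscheme $Z$. Our only assumption is that the pair $(X,Z)$ has finitely many formal singularity types. We show in Theorem \ref{main} that the complexes $C^*(\widehat\g_x)$ fit into a system of commutative dg algebras which is locally constant along the strata of $X$, and that $C^*(\g)$ is its homotopy colimit. For example, if $X$ has pure dimension $n$ and isolated singularities, then in degrees at most $n$ the cohomology of $\g$ is that of the sum of the $\widehat\g_x$ over the singular points.

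For a $C^\infty$ manifold, Haefliger \cite{Hae76} and Bott and Segal \cite{BS77} identified the continuous cohomology of vector fields with the cohomology of a space of sections. A homotopy colimit of the above kind is the algebraic model of that space. Feigin \cite{Fei91} proposed complex analogues. Kawazumi \cite{Kaw93} treated open Riemann surfaces, and Hennion and Kapranov \cite{HK23} settled the case of smooth affine varieties, where $\g$ has no topology. Their method is to encode the cochains by $\mc D$-modules on the powers of $X$ and to reach topology through the Riemann--Hilbert correspondence. We adopt this idea. In the presence of singularities, the closest work known to us is that of Shapiro and Tang \cite{ST08} on formal vector fields invariant under a finite group. It concerns the local algebras $\widehat\g_x$ of an orbifold.

Two features of the smooth case are lost on a singular variety. The first is that the tangent sheaf and its jets are locally free, with a single formal model. The second is the Euler field, which reduces both the formal and the convergent local cochain complexes to the same finite complex. A general singularity has no such field, so even the equality of formal and convergent local cohomology needs proof. We deal with the first point by giving cochains injective coefficients and applying Gel'fand--Kazhdan formal geometry \cite{GK71,BK04} to each stratum separately. This shows that the $\mc D$-module of local cochains is assembled from connections with finite monodromy. Their regularity then takes over the role of the Euler field, and it also controls the behaviour at infinity. We do not compute the groups $H^*(\widehat\g_x)$. They are the input of the formula, and its proof does not need them to be finite dimensional.

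\section{Preliminaries}
\subsection*{Vector fields and their cochains}
Let $X$ be a reduced closed subscheme of $E=\mathbb A^N_\C$ and let $Z\subset X$ be a closed subscheme, possibly empty. Put $O_k=\C[E^k]$, $O=O_1$ and $[k]=\{1,\dots,k\}$. Let $\g$ be the Lie algebra of derivations of $\C[X]$ preserving the ideal of $Z$. It is a finitely generated $O$-module whose bracket is a bidifferential operator.

In order to treat regular, holomorphic and formal vector fields together, we call a \emph{domain} any of the following spaces $W$ over $E$:
\begin{enumerate}
\item[(a)] the algebraic variety $E$;
\item[(b)] a finite disjoint union $\coprod_{i\in I}U_i$ of convex open subsets of $\C^N$;
\item[(c)] a finite disjoint union $\coprod_{i\in I}\widehat E_{x_i}$ of formal neighborhoods of points.
\end{enumerate}
The unions are abstract, so the $U_i$ may overlap in $\C^N$ and the $x_i$ may coincide. In case (a) the set $I$ has one element. The domain $\C^N$ of type (b) is denoted by $E^\an$.

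The Lie algebra $\g(W)=\OO(W)\otimes_O\g$ carries the discrete, Fr\'echet or adic topology, respectively. Let $A(W)$ be the commutative dg algebra of its jointly continuous Chevalley--Eilenberg cochains with values in $\C$. Writing $\widehat\g_x=\g(\widehat E_x)$, we have
\[
A(E)=C^*(\g),\qquad A\Big(\coprod_i\widehat E_{x_i}\Big)=\bigotimes_iC^*(\widehat\g_{x_i}).
\]
A map $W\to W'$ over $E$ induces a homomorphism $A(W)\to A(W')$.

For $\varphi:[k]\to I$ let $W_\varphi$ be the corresponding component of $W^k$. The continuous dual $B_\varphi=\OO(W_\varphi)'$ is a left module over the Weyl algebra $\mc D_k$ of $E^k$, with $(fb)(g)=b(fg)$ and $(\partial b)(g)=-b(\partial g)$. For a finitely generated $O_k$-module $Q$ we have
\begin{equation}\label{dual}
\Hom_{O_k}(Q,B_\varphi)=\big(\OO(W_\varphi)\otimes_{O_k}Q\big)'.
\end{equation}
The right hand side is exact in $Q$. In case (b) this follows from the exactness of analytification, Cartan's Theorem B, the open mapping theorem and Hahn--Banach. In case (c) it follows from Artin--Rees. Hence $B_\varphi$ is an injective $O_k$-module. Since $\OO(W^p)$ is the completed $p$-th tensor power of $\OO(W)$, we also obtain
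\begin{equation}\label{cochains}
A^p(W)=\Big(\bigoplus_{\ell:[p]\to I}M_\ell\Big)^{\mathrm{sgn}},\qquad M_\ell=\Hom_{O_p}(\g^{\otimes p},B_\ell),
\end{equation}
where the superscript denotes the alternating part.

\subsection*{Supports}
For a closed set $T\subset E^k$ let $\Gamma_TM$ consist of the elements of $M$ killed by a power of the ideal of $T$. An injective $O_k$-module $B$ is a direct sum of injective hulls of modules $O_k/\mathfrak p$ with $\mathfrak p$ prime. For finitely generated $Q$, the module $M=\Hom_{O_k}(Q,B)$ therefore decomposes as
\begin{equation}\label{matlis}
M=\bigoplus_{\mathfrak p}M(\mathfrak p),\qquad \Gamma_TM=\bigoplus_{\mathfrak p\in T}M(\mathfrak p).
\end{equation}
Elements of $\mathfrak p$ act locally nilpotently on $M(\mathfrak p)$ and all other elements act invertibly. In particular $M$ is $\Gamma_T$-acyclic and $\Gamma_TB$ is an $O_k$-direct summand of $B$.

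Let $\Delta_\varphi\subset E^k$ be the union of the diagonals $\{x_a=x_b\}$ with $a<b$ and $\varphi(a)=\varphi(b)$. Let $\check C_{ab}$ be the \v Cech complex of the structure sheaf for the cover of $\{x_a\neq x_b\}$ by the $N$ principal open sets $\{x_a^i\ne x_b^i\}$. Put
\[
\check C_\varphi=\bigotimes_{a<b,\ \varphi(a)=\varphi(b)}\check C_{ab},
\]
with tensor product over $O_k$. This is a bounded complex of $O_k$-flat regular holonomic $\mc D_k$-modules. It depends only on the partition of $[k]$ into fibers of $\varphi$, and the maps $O_k\to\check C_{ab}$ make it functorial under coarsening of partitions. For injective $B$ the natural map $B/\Gamma_{\Delta_\varphi}B\to B\otimes\check C_\varphi$ is a quasi-isomorphism.

\subsection*{Regular holonomic modules}
For a complex $M$ of $\mc D_k$-modules let $K(M)=\C\Lo_{\C[\partial]}M$ be the Koszul complex of the $Nk$ partial derivatives. Put $\DR(M)=K(M^\an)[Nk]$, so that $\DR(O_k)$ is the topological dualizing complex. Tensor products of $\mc D_k$-modules are taken over $O_k$.

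We use the following facts from \cite[Chapters 6 and 7]{HTT08}. Bounded complexes with regular holonomic cohomology are stable under duality, $\Lo$, $\boxtimes$, $f_*$ and $f^!$. On such complexes the de Rham functor commutes, up to shift, with $\boxtimes$, $f_*$ and $f^!$. In particular their algebraic and analytic de Rham cohomology groups agree and are finite dimensional.

\begin{lemma}\label{RH}
Let $\mc N$ be a bounded complex of $\mc D_k$-modules with regular holonomic cohomology.
\begin{enumerate}
\item[i)] The map $K(\OO(\C^{Nk})'\Lo\mc N)\to K(O_k'\Lo\mc N)$ is a quasi-isomorphism.
\item[ii)] If $U\subset\C^{Nk}$ is convex and open and $x\in U$, then the map $K(\widehat\OO_x'\Lo\mc N)\to K(\OO(U)'\Lo\mc N)$ is identified with $R\Gamma_{\{x\}}(\DR\mc N)\to R\Gamma_c(U,\DR\mc N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\mc N$ by a bounded complex $P$ of finitely generated projective $\mc D_k$-modules. The map in i) is then the continuous dual of
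\[
\Hom_{\mc D_k}(P,O_k)\longrightarrow\Hom_{\mc D_k}(P,\OO(\C^{Nk})).
\]
This is the de Rham comparison map for the dual of $\mc N$, hence a quasi-isomorphism. A complex of Fr\'echet spaces with finite dimensional cohomology has closed images, so dualizing commutes with cohomology. This proves i).

Serre duality gives $\OO(U)'\simeq R\Gamma_c(U,\OO)[Nk]$, which identifies the target in ii). The submodule $\widehat\OO_x'$ corresponds to the algebraic local cohomology of $\OO[Nk]$ at $x$. For regular $\mc N$ the functor $\DR$ takes algebraic local cohomology to topological local cohomology, which identifies the source.
\end{proof}

\section{Stratification of $X$ by singularity types}
\begin{definition}
The \emph{type} of a closed point $x\in X$ is the isomorphism class of the $\C$-algebra $\widehat\OO_{X,x}$ together with the ideal of $Z$ in it. Its \emph{$m$-jet} is the quotient by the $(m+1)$-st power of the maximal ideal, together with the images of the maximal ideal and of the ideal of $Z$.
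\end{definition}

There are finitely many types when $Z=\varnothing$ and $X$ has isolated singularities. The same holds when a group acts on $(X,Z)$ with finitely many orbits, when $Z$ is a hyperplane arrangement in $X=E$, and for symplectic singularities, which have finitely many symplectic leaves \cite{Kal06}. It also holds for $X=Y/G$ and its reduced branch divisor $Z$, where $Y$ is smooth and affine and $G$ is finite. In this last case $\g$ is the Lie algebra of $G$-invariant vector fields on $Y$.

The next lemma provides formal coordinates along a locus of constant type. It is a formal counterpart of Ephraim's triviality theorem for isosingular loci \cite{Eph78}. For a morphism $S\to X$ let $\widehat\OO_{S\times X}$ denote the completion along its graph.

\begin{lemma}\label{trivial}
Let $R$ represent a type. Let $S\subset X$ be a smooth locally closed subvariety such that, for every $m$, all its points have the same $m$-jet as $R$. Then there are a surjective \'etale map $S'\to S$ with $S'$ affine and an isomorphism of augmented $\OO(S')$-algebras
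\[
\widehat\OO_{S'\times X}\cong\OO(S')\,\widehat\otimes\,R
\]
which respects the ideals of $Z$.
\end{lemma}
\begin{proof}
The $m$-jets along $S$ form a coherent sheaf of augmented algebras. This sheaf and its quotient by the ideal of $Z$ have constant fiber dimension, so both are vector bundles. In a local frame, the multiplication and the two ideals define a morphism from $S$ to the variety of such structures on a fixed vector space. Its image lies in one orbit of the general linear group. Since $S$ is reduced, the morphism factors through that orbit. Consequently the scheme $T_m\to S$ of isomorphisms with the $m$-jet of $R$ is a torsor under the automorphism group $H_m$ of this jet.

For $m'\gg m$ the image of $H_{m'}$ in $H_m$ stabilizes to a closed subgroup $H_m'$. The image of $T_{m'}$ in $T_m$ then stabilizes to an $H_m'$-torsor $T_m'$. The map $T_{m+1}'\to T_m'$ is a torsor under the kernel of the surjection $H_{m+1}'\to H_m'$. For $m\geq1$ this kernel acts trivially on the cotangent space and is therefore unipotent.

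Choose an affine \'etale cover $S'$ over which $T_1'$ has a section. Torsors under unipotent groups are trivial over affine schemes, so the section lifts successively to all $T_m'$. The limit is the required isomorphism.
\end{proof}

\begin{proposition}\label{strat}
If $(X,Z)$ has finitely many types, then $E$ has a finite algebraic Whitney stratification $\mc S$ such that $X$ is a union of strata and the type is constant on each stratum in $X$.
\end{proposition}
\begin{proof}
Lemma \ref{trivial} for a point shows that a type is determined by its jets. So a single $m$ distinguishes the finitely many types. The set of points with a given $m$-jet is constructible by Chevalley's theorem. Every finite constructible partition is refined by an algebraic Whitney stratification \cite[Part I, Chapter 1]{GM88}.
\end{proof}

From now on we assume that there are finitely many types, and we fix $\mc S$. We call an open ball $U\subset\C^N$ with center $x$ and radius $r$ \emph{good} if all spheres about $x$ with radius in $(0,r]$ are transverse to all strata. Every sufficiently small ball about a given point is good. By Thom's first isotopy lemma, a good ball is a stratified open cone with vertex $x$. Hence
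\begin{equation}\label{cone}
R\Gamma_{\{x\}}(\mc G)\xrightarrow{\ \sim\ }R\Gamma_c(U,\mc G)
\end{equation}
for every bounded $\mc S$-constructible complex $\mc G$. Moreover, the stratum through $x$ meets $U$ in a closed subset of $U$ homeomorphic to a Euclidean space.

\section{Localization of formal cochains on the strata of $X$}
We describe local cochains through jets, as in \cite{BD04,CG21,HK23}. Let $J$ be the completion of $O\otimes_\C\g$ along the diagonal of $E\times E$. The first factor makes $J$ a topological Lie algebra over $O$, on which vector fields on $E$ act by derivations.

For a $\mc D_1$-module $B$ let $\Cb(B)$ be the complex of continuous $O$-multilinear alternating cochains of positive degree on $J$, with values in the discrete trivial $J$-module $B$. It is a complex of $\mc D_1$-modules. Let $O\to\mc I$ be the Cousin resolution, a bounded resolution by $\mc D_1$-modules which are injective over $O$. Define
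\[
\mc C=\operatorname{Tot}\Cb(\mc I).
\]
This complex is supported on $X$.

\begin{proposition}\label{GK}
Let $i:S\to E$ be the inclusion of a stratum in $X$, let $x\in S$, and let $S'\to S$ be as in Lemma \ref{trivial}. Then the pullback to $S'$ of $\mc H^q(i^!\mc C[\operatorname{codim}S])$ is the trivial connection $\OO_{S'}\otimes H^q(\widehat\g_x)$ for $q\geq1$. It vanishes for $q\leq0$.
\end{proposition}
\begin{proof}
Let $J_S$ be the completion of $\OO_S\otimes\g$ along the graph of $i$, and define $J_{S'}$ likewise. Derivations commute with flat base change and completion. Thus $J_{S'}$ is the Lie algebra of continuous $\OO(S')$-linear derivations of $\widehat\OO_{S'\times X}$ preserving the ideal of $Z$. Lemma \ref{trivial} identifies it with $\OO(S')\widehat\otimes\widehat\g_x$. In particular, the quotients of $J_S$ by the powers of the ideal of the graph are locally free.

To compute $i^!\mc C$ we may localize $E$ and assume that $S$ is closed. By \eqref{matlis} we have $R\Gamma_S\mc C=\Cb(\Gamma_S\mc I)$. Kashiwara's equivalence consists in taking the part killed by the ideal of $S$ and twisting by the conormal determinant. It turns $\Gamma_S\mc I$ into an injective resolution of $\OO_S[-\operatorname{codim}S]$. It therefore turns $\Cb(\Gamma_S\mc I)$ into the cochain complex of $J_S$ with values in that resolution. By local freeness, $i^!\mc C[\operatorname{codim}S]$ is the positive degree part of the continuous cochain complex $C^*_{\OO_S}(J_S)$.

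On $S'$ the latter complex is $\OO_{S'}\otimes C^*(\widehat\g_x)$, and it remains to find its connection. A vector field $v$ on $S'$ acts on $\widehat\OO_{S'\times X}$ through the first factor and preserves the ideal of $Z$. On $\OO(S')\widehat\otimes R$ this action has the form $v\otimes1+\omega(v)$. Here $\omega(v)$ is an $\OO(S')$-linear derivation preserving the ideal of $Z$, that is, an element of $J_{S'}$. The form $\omega$ is the Gel'fand--Kazhdan form of the stratum. By Cartan's formula, $v$ acts on cochains by
\[
v\otimes1+\mc L_{\omega(v)}=v\otimes1+[d,\iota_{\omega(v)}].
\]
The second summand vanishes on cohomology.
\end{proof}

Let $\mc T$ be the smallest full triangulated subcategory of $D(\mc D_1)$ which is closed under direct sums and contains all $i_*\mc V$, where $i$ is the inclusion of a stratum and $\mc V$ is a regular connection of finite rank on it. We call the $i_*\mc V$ the \emph{generators}. They are regular holonomic, and their de Rham complexes are $\mc S$-constructible.

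\begin{corollary}\label{inT}
The complex $\mc C$ belongs to $\mc T$.
\end{corollary}
\begin{proof}
The complex $\mc C$ is a finite iterated extension of the complexes $i_*i^!\mc C$. Each $i^!\mc C$ is bounded below and is the homotopy colimit of its truncations. So it suffices to show that each cohomology module $\mc H$ of $i^!\mc C$ is a countable increasing union of regular connections of finite rank.

Write $f:S'\to S$ for the cover. By Proposition \ref{GK}, the module $\mc H$ embeds in $f_*f^*\mc H$, a sum of copies of the regular holonomic module $f_*\OO_{S'}$. Hence every coherent $\mc D_S$-submodule of $\mc H$ is regular holonomic. Such a submodule is $\OO_S$-coherent, because its pullback is a coherent submodule of a trivial connection. Finally, $\mc H$ is countably generated.
\end{proof}

\section{The diagonal filtration}
We now pass from one point to several, using the filtration of Gel'fand and Fuks \cite[Chapter 2]{Fuk86}. Let $W$ be a domain. For $\ell:[p]\to I$ let $Y_{\ell,k}\subset E^p$ be the closed set of those $y$ for which the pairs $(\ell(a),y_a)$ take at most $k$ values. In the notation of \eqref{cochains}, put
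\[
F_kA^p(W)=\Big(\bigoplus_\ell\Gamma_{Y_{\ell,k}}M_\ell\Big)^{\mathrm{sgn}}.
\]
This increasing filtration is natural in $W$. It is preserved by the differential because the bracket is bidifferential. We have $F_0A(W)=\C$ and $F_pA^p(W)=A^p(W)$.

On $E^k$ consider the sum of the $k$ completed pullbacks of $J$. For a $\mc D_k$-module $B$ let $\Cb_k(B)$ be the part of its continuous $B$-valued cochain complex which has positive degree in every summand. Explicitly,
\[
\Cb_k^p(B)=\Big(\bigoplus_{f:[p]\twoheadrightarrow[k]}\Hom^{\mathrm{cont}}_{O_k}(J_f,B)\Big)^{\mathrm{sgn}},
\]
where $J_f$ is the completion of $O_k\otimes\g^{\otimes p}$ along $\{y_a=x_{f(a)}\text{ for all }a\}\subset E^k\times E^p$.

\begin{lemma}\label{tensor}
For $\mc D_k$-modules $B$ which are injective over $O_k$ there is a natural equivalence $B\Lo\mc C^{\boxtimes k}\simeq\Cb_k(B)$.
\end{lemma}
\begin{proof}
Derive $\Cb_k$ by means of bounded resolutions by $O_k$-injective $\mc D_k$-modules. Multiplication of cochains gives a natural morphism $B\Lo\mc C^{\boxtimes k}\to R\Cb_k(B)=\Cb_k(B)$. We may test it in each Chevalley--Eilenberg degree, since the remaining degrees are uniformly bounded. There it is obtained, by filtered colimits, sums and alternation, from the maps
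\[
B\Lo\mathop{\boxtimes}_{a=1}^kR\Hom_O(Q_a,O)\longrightarrow R\Hom_{O_k}(Q_1\boxtimes\dots\boxtimes Q_k,B),
\]
where the $Q_a$ are the finite order quotients of tensor powers of $J$. The $Q_a$ are finitely generated over the polynomial ring $O$, hence perfect. So these maps are quasi-isomorphisms.
\end{proof}

\begin{proposition}\label{graded}
For $k\geq1$ there is an equivalence, natural in the domain $W$,
\begin{equation}\label{gr}
\gr_kA(W)\simeq\Big(\bigoplus_{\varphi:[k]\to I}K\big(B_\varphi\Lo\check C_\varphi\Lo\mc C^{\boxtimes k}\big)\Big)_{S_k}.
\end{equation}
\end{proposition}
\begin{proof}
Taking jets at $k$ variable points is a Lie algebra homomorphism from $\g(W)$ to the flat sections over $W_\varphi$ of the sum of the pullbacks of $J$. Evaluate a cochain in $\Cb_k(B_\varphi)$ on these jets, and then evaluate the result on $1\in\OO(W_\varphi)$. This operation kills the images of the partial derivatives. It thus defines an $S_k$-invariant chain map
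\[
\mathrm{ev}:\bigoplus_\varphi K\big(\Cb_k(B_\varphi)\big)\longrightarrow A(W),
\]
which is natural in $W$.

Fix $\varphi$ and a surjection $f:[p]\to[k]$, and put $\ell=\varphi f$. Let $\Delta^f\cong E^k$ be the set of $y\in E^p$ which are constant on the fibers of $f$. Choose a section $s$ of $f$ and replace the coordinates $x_b$ by $u_b=x_b-y_{s(b)}$. Then $J_f$ is the completed tensor product of $\C[[u]]$ with the completion of $\g^{\otimes p}$ along $\Delta^f$, and $\partial/\partial x_b$ acts as $\partial/\partial u_b$. Formula \eqref{dual}, applied to the finite order quotients of $J_f$, gives
\[
\Hom^{\mathrm{cont}}_{O_k}(J_f,B_\varphi)=\C[[u]]'\otimes\Gamma_{\Delta^f}M_\ell.
\]
The module $\C[[u]]'$ is free of rank one over $\C[\partial]$. Hence $\mathrm{ev}$ is a quasi-isomorphism from the Koszul complex of this module to $\Gamma_{\Delta^f}M_\ell$. Under $\Delta^f\cong E^k$ the set $\Delta_\varphi$ corresponds to $\Delta^f\cap Y_{\ell,k-1}$. So replacing $B_\varphi$ by $\Gamma_{\Delta_\varphi}B_\varphi$ replaces the result by $\Gamma_{\Delta^f\cap Y_{\ell,k-1}}M_\ell$.

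The group $S_k$ acts freely on the pairs $(\varphi,f)$ with $\varphi f=\ell$. The set $Y_{\ell,k}\setminus Y_{\ell,k-1}$ is the disjoint union of the sets $\Delta^f\setminus Y_{\ell,k-1}$, one for each orbit. Using \eqref{matlis} and taking alternating parts, we conclude that $\mathrm{ev}$ induces a quasi-isomorphism
\[
\Big(\bigoplus_\varphi K\big(\Cb_k(B_\varphi/\Gamma_{\Delta_\varphi}B_\varphi)\big)\Big)_{S_k}\longrightarrow\gr_kA(W).
\]
The module $B_\varphi/\Gamma_{\Delta_\varphi}B_\varphi$ is $O_k$-injective and naturally quasi-isomorphic to $B_\varphi\otimes\check C_\varphi$. Lemma \ref{tensor} finishes the proof.
\end{proof}

A summand of \eqref{gr}, viewed as a functor of any one of the $k$ copies of $\mc C$, is exact and commutes with direct sums. By Corollary \ref{inT}, a comparison of such summands may therefore be checked with $\mc C^{\boxtimes k}$ replaced by a product $\mc M_1\boxtimes\dots\boxtimes\mc M_k$ of generators.

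\section{Gluing of the local cochain algebras}
We first compare the three kinds of domains and then glue the algebras attached to good balls. Applications follow the main theorem.

\subsection{Comparison of regular, holomorphic and formal cochains}
\begin{proposition}\label{global}
The map $A(E^\an)\to C^*(\g)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
It suffices to treat each $\gr_k$. For generators $\mc M_a$ the complex $\mc N=\check C_\varphi\Lo(\mc M_1\boxtimes\dots\boxtimes\mc M_k)$ is regular holonomic. Apply Proposition \ref{graded} and Lemma \ref{RH}, i).
\end{proof}

\begin{proposition}\label{local}
\begin{enumerate}
\item[i)] If $U_i$, $i\in I$, are finitely many good balls with centers $x_i$, then both maps
\[
\bigotimes_iC^*(\widehat\g_{x_i})\longrightarrow\bigotimes_iA(U_i)\longrightarrow A\Big(\coprod_iU_i\Big)
\]
are quasi-isomorphisms.
\item[ii)] If $U'\subset U$ are good balls with centers on the same stratum, then $A(U')\to A(U)$ is a quasi-isomorphism.
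\end{enumerate}
\end{proposition}
\begin{proof}
For i) it suffices to treat the composite, since the case of one ball then gives the first map. Fix $\varphi:[k]\to I$ and let $\mc N$ be as in the preceding proof. By Proposition \ref{graded} and Lemma \ref{RH}, ii), we must show that
\begin{equation}\label{costalk}
R\Gamma_{\{(x_{\varphi(1)},\dots,x_{\varphi(k)})\}}(\DR\mc N)\longrightarrow R\Gamma_c\Big(\prod_aU_{\varphi(a)},\DR\mc N\Big)
\end{equation}
is a quasi-isomorphism.

The complex $\check C_{ab}$ is the cone of $R\Gamma_{\{x_a=x_b\}}O_k\to O_k$. Hence $\DR\mc N$ is a finite iterated cone of shifts of complexes
\[
\mathop{\boxtimes}_{\beta\in P}\delta_{\beta*}\mc G_\beta,\qquad\mc G_\beta=\delta_\beta^!\Big(\mathop{\boxtimes}_{a\in\beta}\DR\mc M_a\Big).
\]
Here $P$ is a partition of $[k]$ on whose blocks $\varphi$ is constant, and $\delta_\beta:E\to E^\beta$ is the diagonal. The complex $\mc G_\beta$ is the Verdier dual of the tensor product of the Verdier duals of the $\DR\mc M_a$. It is $\mc S$-constructible because $\mc S$ is a Whitney stratification. The K\"unneth formula now reduces \eqref{costalk} to \eqref{cone}.

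For ii), note that $\gr_kA(\widehat E_x)=0$ for $k\geq2$. The argument just given shows that $\gr_kA(U)$ and $\gr_kA(U')$ are acyclic for $k\geq2$. For $k=1$ we need $R\Gamma_c(U',\mc G)\simeq R\Gamma_c(U,\mc G)$ for $\mc S$-constructible $\mc G$. Let $i:S\to E$ be the common stratum. For $y\in S\cap U$ consider
\[
R\Gamma_{\{y\}}(\mc G)\longrightarrow R\Gamma_c(S\cap U,i^!\mc G)\longrightarrow R\Gamma_c(U,\mc G).
\]
The first map is a quasi-isomorphism, since $i^!\mc G$ is locally constant and $S\cap U$ is a Euclidean space. Taking for $y$ the center of $U$, we see from \eqref{cone} that the second map is one too. Taking for $y$ the center of $U'$ and applying \eqref{cone} to $U'$ gives the claim.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $X\subset\mathbb A^N$ be a complex affine variety and $Z\subset X$ a closed subscheme such that $(X,Z)$ has finitely many types. Let $\g$ be the Lie algebra of regular vector fields on $X$ preserving $Z$. Let $\mc U$ be any basis of the topology of $\C^N$ consisting of good balls, ordered by inclusion.
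\begin{enumerate}
\item[i)] If $U\in\mc U$ has center $x$, then $A(U)\simeq C^*(\widehat\g_x)$. The functor $A$ takes inclusions of balls centered on the same stratum to quasi-isomorphisms.
\item[ii)] The natural maps
\[
\hocolim_{U\in\mc U}A(U)\longrightarrow A(E^\an)\longrightarrow C^*(\g)
\]
are quasi-isomorphisms, where the homotopy colimit is taken in commutative dg algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{global} and \ref{local}, only the first map in ii) remains. Let $\mc U^{\sqcup}$ be the category of finite abstract disjoint unions of members of $\mc U$, with maps over $E$. It is the free completion of $\mc U$ under finite coproducts. The left Kan extension of $A|_{\mc U}$ to $\mc U^\sqcup$ is $\coprod U_i\mapsto\bigotimes A(U_i)$. By Proposition \ref{local} this functor is equivalent to $W\mapsto A(W)$.

The category $\mc U^\sqcup$ has finite coproducts, so it is sifted. Sifted homotopy colimits of commutative dg algebras are computed on the underlying complexes \cite[Corollary 3.2.3.2]{Lur17}. We therefore have to show that
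\[
\hocolim_{W\in\mc U^\sqcup}A(W)\longrightarrow A(E^\an)
\]
is a quasi-isomorphism, with the homotopy colimit now taken in complexes.

The diagonal filtration is exhaustive and bounded below, so we may pass to $\gr_k$. For $k=0$ the claim holds because $\mc U^\sqcup$ has an initial object. For $k\geq1$ we use \eqref{gr}. The functor $K(-\Lo\mc C^{\boxtimes k})$ commutes with homotopy colimits, so the claim follows from Lemma \ref{descent}.
\end{proof}

\subsection{Isolated singularities}
For an open set $\Omega\subset\C^N$ let $\mathbf A(\Omega)$ be the homotopy colimit of the dg algebras $A(U)$ over all good balls $U\subset\Omega$. Let $\mathfrak w_n$ be the Lie algebra of formal vector fields in $n$ variables. By Gel'fand and Fuks, $H^*(\mathfrak w_n)$ is finite dimensional and vanishes in degrees $1,\dots,2n$ \cite[Chapter 2]{Fuk86}.

Let $Z=\varnothing$ and let $X$ have pure dimension $n\geq1$ and finite singular set $\Sigma$. As strata in $X$ we take the points of $\Sigma$ and the components of $X\setminus\Sigma$. Choose disjoint good balls $U_x$ about the points $x\in\Sigma$, and put $\widehat\g_\Sigma=\bigoplus_{x\in\Sigma}\widehat\g_x$.

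\begin{corollary}\label{isolated}
\begin{enumerate}
\item[i)] There is an equivalence of commutative dg algebras
\[
C^*(\g)\simeq\mathbf A(\C^N\setminus\Sigma)\Lo_{\bigotimes_x\mathbf A(U_x\setminus\{x\})}\bigotimes_xA(U_x).
\]
The last factor is equivalent to $C^*(\widehat\g_\Sigma)$, and the other two algebras are glued from copies of $C^*(\mathfrak w_n)$.
\item[ii)] The map $H^q(\widehat\g_\Sigma)\to H^q(\g)$ is bijective for $q\leq n$, and there is an exact sequence
\[
0\to H^{n+1}(\widehat\g_\Sigma)\to H^{n+1}(\g)\to H_n(X,\Sigma;\C)\otimes H^{2n+1}(\mathfrak w_n)\to H^{n+2}(\widehat\g_\Sigma).
\]
\item[iii)] If $H_*(X,\Sigma;\C)=0$, then $H^*(\g)\cong H^*(\widehat\g_\Sigma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For i), apply Theorem \ref{main} to the good balls which lie in $\C^N\setminus\Sigma$ or in some $U_x$. This poset is the union of two downward closed subposets, so the homotopy colimit is the stated homotopy pushout.

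For ii) and iii), let $W=\coprod_{x\in\Sigma}\widehat E_x$ and let $Q$ be the filtered cone of $A(W)\to A(E^\an)$. Consider the triangle $R\Gamma_\Sigma\mc C\to\mc C\to\mc C'$ and substitute it in each factor of \eqref{gr} for $E^\an$. The term with all factors equal to $R\Gamma_\Sigma\mc C$ is $\gr_kA(W)$. So $\gr_kQ$ is built from terms having $j\geq1$ factors $\mc C'$.

On $X\setminus\Sigma$, \'etale coordinates give the isomorphism of Lemma \ref{trivial} Zariski locally. The connections in Proposition \ref{GK} thus have trivial monodromy there. It follows that $\DR\mc C'$ has an exhaustive filtration with quotients $Ru_*\omega_{X\setminus\Sigma}\otimes H^q(\mathfrak w_n)[-q]$ for $q\geq2n+1$. Here $u$ is the inclusion into $E$ and $\omega$ is the topological dualizing complex. Before taking $S_k$-coinvariants, the terms with $j$ factors $\mc C'$ are therefore built from
\[
\bigotimes_{a=1}^{k-j}C^{\geq1}(\widehat\g_{x_a})\ \otimes\ \bigotimes_{b=1}^jH^{q_b}(\mathfrak w_n)[-q_b]\ \otimes\ C_{-*}(X^j,T_j;\C).
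\]
The $x_a$ are distinct points of $\Sigma$, and $T_j$ is the set of tuples having a repeated entry or an entry in $\Sigma$.

An affine variety of dimension $d$ has no homology above degree $d$ \cite[Part II, Chapter 5]{GM88}. As $\dim T_j<nj$, the pair $(X^j,T_j)$ has no homology above degree $nj$. So the displayed complex has cohomology only in degrees at least $(k-j)+j(n+1)$. Hence $H^q(Q)=0$ for $q\leq n$. In degree $n+1$ only $k=j=1$ contributes, and
\[
H^{n+1}(Q)=H_n(X,\Sigma;\C)\otimes H^{2n+1}(\mathfrak w_n).
\]
The long exact sequence of $Q$ and Proposition \ref{global} give ii).

Finally, removing the diagonals one at a time, as in the proof of Proposition \ref{local}, expresses $C_*(X^j,T_j;\C)$ as an iterated cone of positive tensor powers of $C_*(X,\Sigma;\C)$. This gives iii).
\end{proof}

\subsection{A variety with infinitely many types}
The assumption of Theorem \ref{main} cannot be omitted.

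\begin{proposition}
For the surface $X=\{xy(x+y)(x+ty)=0\}\subset\mathbb A^3$ and $Z=\varnothing$, the map $H^1(A(E^\an))\to H^1(\g)$ is not surjective.
\end{proposition}
\begin{proof}
An element of $\g$ lifts to a vector field $\xi$ on $\mathbb A^3$ tangent to each of the four components. Tangency to the first three gives
\[
\xi(x)\equiv a_\xi(t)x,\qquad\xi(y)\equiv a_\xi(t)y\qquad\bmod(x,y)^2,
\]
with a polynomial $a_\xi$ independent of the lift. Tangency to the fourth then forces $\xi(t)\in(x,y)$. Thus $\xi$ vanishes on the $t$-axis, and consequently $a_{[\xi,\eta]}=0$.

Let $\lambda$ be the functional on $\C[t]$ with $\lambda(t^m)=m!$. Then $\xi\mapsto\lambda(a_\xi)$ is a $1$-cocycle. It takes the value $1$ on all the fields $t^m(x\partial_x+y\partial_y)/m!$, which tend to zero in $\g(E^\an)$. So it has no continuous extension. Since there are no nonzero $1$-coboundaries, its class is not in the image.
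\end{proof}

\appendix
\section{Descent for analytic functionals}
Let $\mc U^\sqcup$ be as in the proof of Theorem \ref{main}, and fix $k\geq1$. Put $d=Nk$ and $\check C=\bigotimes_{a<b}\check C_{ab}$.

\begin{lemma}\label{descent}
The natural map
\[
\hocolim_{W\in\mc U^\sqcup}\ \bigoplus_{\varphi}B_\varphi\otimes\check C_\varphi\longrightarrow\OO(\C^{d})'\otimes\check C
\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The source is the homotopy colimit over the category of pairs $(W,\varphi)$, and we compute it by the bar construction. By Serre duality, the compactly supported Dolbeault complex $\Gamma_c(W_\varphi,\mc A^{d,\bullet})[d]$ is a natural resolution of $B_\varphi$. The same holds for $\C^d$ in place of $W_\varphi$. Since the \v Cech complexes are flat and the Dolbeault degree is bounded, we may treat one sheaf of smooth forms $\mc A=\mc A^{d,q}$ at a time.

The functor $\Gamma_c$ commutes with direct sums and localization, and it is exact on sheaves of $C^\infty$-modules. So it suffices to check the corresponding map of sheaves on the stalk at each $x=(x_1,\dots,x_k)$. That map is
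\[
\hocolim_{(W,\varphi)\in\mc E_x}\mc A_x\otimes\check C_\varphi\longrightarrow\mc A_x\otimes\check C,
\]
where $\mc E_x$ is the full subcategory of pairs with $x\in W_\varphi$.

Let $P_x$ be the partition of $[k]$ defined by $x_a=x_b$. Let $\Pi$ be the poset of partitions refining $P_x$, with $P_x$ as its greatest element. Define $\rho:\mc E_x\to\Pi$ by putting $a$ and $b$ in one block when both $x_a=x_b$ and $\varphi(a)=\varphi(b)$. If $x_a\neq x_b$, then $\mc A_x\to\mc A_x\otimes\check C_{ab}$ is a quasi-isomorphism. Hence our diagram is equivalent to the pullback along $\rho$ of $P\mapsto\mc A_x\otimes\check C_P$, and the target is equivalent to the value at $P_x$.

It remains to prove that $\rho$ is homotopy cofinal. For $P\in\Pi$, the comma category $P/\rho$ consists of the pairs $(W,\varphi)\in\mc E_x$ with $\varphi$ constant on the blocks of $P$. Consider the full subcategory on which $\varphi$ induces a bijection from the blocks to the components of $W$. Its inclusion has a right adjoint, which sends $(\coprod_iU_i,\varphi)$ to $\coprod_{\beta\in P}U_{\varphi(\beta)}$. The subcategory is equivalent to
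\[
\prod_{\beta\in P}\{U\in\mc U:\ x_\beta\in U\},
\]
where $x_\beta$ is the common value of the $x_a$ with $a\in\beta$. This poset is nonempty and downward directed because $\mc U$ is a basis. So $P/\rho$ is contractible, and $\rho$ is homotopy cofinal.
\end{proof}

\end{document}
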